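\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\half}{\tfrac12}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Reductions in exceptional weight]{Reductions of Galois representations of exceptional weight over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

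\begin{abstract}
Let $K$ be an extension of $\Q_p$ of degree $d\le p-3$, possibly ramified. We compute the reductions of the two-dimensional $K$-analytic crystalline representations of $G_K$ of half-integral slope at most $\frac{p-d}{2}$ and exceptional weight. For $K=\Q_p$ this extends the theorem of Ghate and Rai from slope $\frac32$ to all the slopes in the zig-zag conjecture, with no $p$-adic restriction on the weight. For $K\neq\Q_p$ the exceptional weights are shifted by $d-1$, and the tetrachotomy in slope $\frac32$ becomes a pentachotomy. The proof uses hypergeometric polynomials in place of the local Langlands correspondence.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $K$ be a finite extension of $\Q_p$. We study the reductions of two-dimensional crystalline representations of $G_K$ in the exceptional weights, where the answer on inertia is not determined by the weight and the slope.

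\subsection{Main Result}
Let $d=[K:\Q_p]$, let $\F_q$ be the residue field and let $\pi$ be a uniformizer. Normalize the valuation by $v(\pi)=1$, so that $v(q)=d$. Let $E\supset K$ be a finite extension containing the conjugates of $K$, with residue field $k_E$.

For $k\ge2$ and $a\in E$ of positive \emph{slope} $\nu=v(a)$, let $V_{k,a}$ be the following two-dimensional crystalline representation of $G_K$ over $E$. Its Hodge--Tate weights are $(0,k-1)$ at the inclusion $K\subset E$ and $(0,0)$ at the other embeddings, so it is $K$-analytic. The $q$-power Frobenius of $D_{\rm cris}(V_{k,a}^*)$ has characteristic polynomial $X^2-aX+\pi^{k-1}$ and does not preserve the Hodge line. When $K=\Q_p$ we take $\pi=p$ and obtain the usual $V_{k,a_p}$. Write $\bar V_{k,a}$ for the semisimplified reduction.

Let $\omega$ and $\omega_2$ be the mod $\pi$ characters by which $G_K$ acts on $(-\pi)^{1/(q-1)}$ and inertia acts on $(-\pi)^{1/(q^2-1)}$. For $q+1\nmid j$, let $\ind(\omega_2^j)$ be the irreducible representation with determinant $\omega^j$ which is $\omega_2^j\oplus\omega_2^{qj}$ on inertia. Let $\mu_\lambda$ be the unramified character sending geometric Frobenius to $\lambda$.

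We first recall what is known for $K=\Q_p$. There, $k$ is called exceptional for $\nu\in\frac12\Z$ if $k\equiv2\nu+2 \bmod (p-1)$. Ghate's zig-zag conjecture \cite{G19}, \cite[Conjecture 1.1]{G22} predicts that for $\nu\le\frac{p-1}2$ the reduction alternates between irreducible and reducible as a parameter $\tau$ grows. It was completely determined for $\nu=\frac12$ by Buzzard--Gee \cite{BG13}, for $\nu=1$ by Bhattacharya--Ghate--Rozensztajn \cite{BGR18}, and for $\nu=\frac32$ by Ghate--Rai \cite[Theorem 1.1]{GR19}, the last two for $p\geq5$.

For larger slopes the results are partial. Ghate \cite{G22}, using \cite{CGY21} and \cite{CG23}, proved the conjecture and found the unramified characters along smooth families $a(k)$, for $k$ in an unspecified $p$-adic neighbourhood of $2\nu+2$. As he notes, examples of Rozensztajn show that the prediction can fail for other weights, already in slope $2$. Bhattacharya--Ghate--Vangala \cite{BGV26} treat exceptional weights of non-integral slope when $\tau$ is as small as possible and $p\nmid k-2\nu-2$. The work of Ghate--Majumder \cite{GM26} on slope $2$ leaves out the exceptional class. For unramified $K\ne\Q_p$ there are results for large slopes or small weights, see \cite{D12}, \cite{Gu24}.

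For general $K$, we call $k$ \emph{exceptional} for $\nu\in\frac12\Z$ if
\[
k\equiv 2\nu+d+1 \mod (q-1).
\]
The shift by $d=v(q)$ matches the exceptional characters in the classification of $K$-analytic trianguline modules by Fourquaux--Xie \cite{FX13}. Put $b=2\nu+d-1$ and $N=\lceil\nu\rceil$, and write
\[
r=k-2=b+(q-1)m,\qquad t=v(r-b)=v(m).
\]
For $1\le i\le N$ let $C_i=\binom{r-i+1}{b-i+1}\binom{r-b+i-1}{i-1}$, and set
\[
c=\frac{a^2-C_N\,\pi^{b+1}/q}{\pi a},\qquad \tau=v(c).
\]
For $1\le i\le\min(m,N)$ set
\[
t_i=i-1+v\left(\binom mi\right),\qquad
\lambda_i=\binom{b+1-i}{i}\binom mi^{-1}\frac{c}{\pi^{i-1}}.
\]
If $b<p$, the $t_i$ are strictly increasing and $v(\lambda_i)=\tau-t_i$.

\begin{theorem}\label{main}
Let $\nu\in\frac12\Z$ satisfy $0<\nu\le\frac{p-d}2$. If $\nu=\frac12$, assume that $q\ge d+3$. Let $k$ be any exceptional weight with $r>b$. Let $n$ be the largest $i\le\min(m,N)$ with $\tau\ge t_i$, and put $n=0$ if there is none. If $2n\neq b+1$, then
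\[
\bar V_{k,a}\sim
\begin{cases}
\ind(\omega_2^{\,b+1+n(q-1)}), &\text{if } n=0 \text{ or } \tau>t_n,\\[2pt]
\mu_{\bar\lambda_n}\,\omega^{b+1-n}\oplus\mu_{\bar\lambda_n^{-1}}\,\omega^n, &\text{if } n\geq 1\text{ and }\tau=t_n.
\end{cases}
\]
If $2n=b+1$, which forces $K=\Q_p$ and $n=N$, then $\bar V_{k,a}\sim\mu_\lambda\,\omega^n\oplus\mu_{\lambda^{-1}}\,\omega^n$ with $\lambda+\lambda^{-1}=\bar\lambda_n$.
\end{theorem}

We have $t_i=t+i-1$ for all $i$, unless $m\equiv j\bmod p$ with $1\le j<N$. In that case $p\mid C_N$, so $\tau=\nu-1$ and $n=\max(j,\lfloor\nu\rfloor-v(m-j))$. In slope $\frac32$ this gives the following statement, whose case $K=\Q_p$ is the theorem of Ghate--Rai.

\begin{cor}
Let $p\ge d+3$, $\nu=\frac32$, $b=d+2$, and let $r>b$ with $r\equiv b \bmod (q-1)$. If $K\ne\Q_p$, there is a \emph{pentachotomy}:
\[
\bar V_{k,a}\sim
\begin{cases}
\ind(\omega_2^{b+1}), &\text{if }\tau<t,\\
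\mu_{\bar\lambda_1}\,\omega^{b}\oplus\mu_{\bar\lambda_1^{-1}}\,\omega, &\text{if }\tau=t,\\
\ind(\omega_2^{b+q}), &\text{if }t<\tau<t+1,\\
\mu_{\bar\lambda_2}\,\omega^{b-1}\oplus\mu_{\bar\lambda_2^{-1}}\,\omega^2, &\text{if }\tau=t+1,\\
\ind(\omega_2^{b+2q-1}), &\text{if }\tau>t+1.
\end{cases}
\]
If $K=\Q_p$, the last two lines are replaced by $\mu_\lambda\omega^2\oplus\mu_{\lambda^{-1}}\omega^2$ with $\lambda+\lambda^{-1}=\bar\lambda_2$.
\end{cor}

For $K=\Q_p$ our $c$ is the parameter of \cite{G22}. The only case excluded from Theorem~\ref{main} is then $p=3$, $\nu=\frac12$, which is in \cite{BG13}.

\begin{cor}
Let $K=\Q_p$ with $p$ odd. For every half-integral slope $0<\nu\le\frac{p-1}2$, the prediction of the zig-zag conjecture holds for all exceptional weights $r>b$ with $r\not\equiv b-1,\dots,b-N+1\bmod p$. In particular, it holds as soon as $t\geq1$.
\end{cor}

The theorem supplies the correct answer in the remaining classes. For example, it settles the class $k\equiv6\bmod(p-1)$ of slope $2$ left open in \cite{GM26}: the reduction is $\ind(\omega_2^{p+4})$ if $r\equiv3\bmod p$, and follows the zig-zag pattern otherwise.

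Suppose that $d\leq p-3$ is even and $\nu\notin\Z$. Then the exceptional weights are even, and if $p\mid m$ one can choose $a$ with $\tau=t_N$. So over such $K$ the reduction can be reducible in even weight and non-integral slope, in contrast with the Breuil--Buzzard--Emerton conjecture for $\Q_p$.

The bound on $\nu$ says that the base weight $b+2$ is at most $p+1$, exactly as in the zig-zag conjecture. We prove nothing for larger base weights, or for filtrations which are non-trivial at several embeddings.

\subsection{Proof of Theorem~\ref{main}}
The proof in \cite{GR19} rests on the $p$-adic local Langlands correspondence for $\mathrm{GL}_2(\Q_p)$. We work instead with the periods of $V_{k,a}$. Let $u$ be the element of the tilt $\mathbb C_p^\flat$ given by a compatible system of $q$-power roots of $-\pi$, let $G_\infty\subset G_K$ be its stabilizer, and let $\varphi$ be the $q$-power Frobenius. With $n$ as in the theorem, put
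\[
H=b+1-2n\geq0,\qquad \Delta=\diag(u^n,u^{n+H}),\qquad g_0=\smat0{-1}10 .
\]
For $\bar g\in\SL_2(k_E)$, we say that $V_{k,a}$ has \emph{type} $\bar g$ if $\bar V_{k,a}|_{G_\infty}$ is the semisimplification of
\[
\{x\in(\mathbb C_p^\flat\otimes_{\F_q}k_E)^2:\ \varphi(x)=\bar g\Delta x\}.
\]

\begin{prop}\label{key}
Keep the hypotheses of Theorem~\ref{main}.
\begin{enumerate}
\item If $n\ge1$, and $\tau=t_n$ or $n=N$, then $V_{k,a}$ has a type $\bar g$ with $\bar g_{11}=\bar\lambda_n$, and with $\bar g_{22}=0$ if $H=0$.
\item In all other cases, $V_{k,a}$ has type $g_0$.
\end{enumerate}
\end{prop}

Theorem~\ref{main} follows at once from this and Lemma~\ref{modp}, since $H\le q-2$ when $n\ge1$. The picture below shows the value of $H$ along the $\tau$-line when $m\geq N$.
\begin{center}
\begin{tikzpicture}[xscale=1.35]
\draw[latex-latex] (0,0)--(9,0);
\foreach \x/\l in {1.6/{t_1},3.4/{t_2},5.2/{t_3},7/{t_N}}
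{\draw (\x,.1)--(\x,-.1); \node at (\x,-.4){$\l$};}
\node at (.8,.35){$b+1$};\node at (2.5,.35){$b-1$};\node at (4.3,.35){$b-3$};
\node at (6.1,.35){$\cdots$};\node at (8,.35){$d$ or $d-1$};\node at (9.25,0){$\tau$};
\end{tikzpicture}
\end{center}
Only for $K=\Q_p$ can $H$ reach $0$. This is why the self-dual last case of \cite{GR19} splits in two over other fields.

Section~\ref{basics} gives a criterion for reading off the type from a matrix on a single annulus. Section~\ref{hyper} constructs polynomials which almost give such a matrix, and Section~\ref{corr} corrects them. The matrix is computed in Section~\ref{frob}. The two parts of Proposition~\ref{key} are proved in Sections~\ref{at} and~\ref{between}. The hypotheses of Theorem~\ref{main} are in force throughout. They imply that $b<p$ and $q\ge d+2$.

\section{Basics}\label{basics}

Put $h=k-1$. Let $\alpha,\beta\in E$ be the roots of $X^2-aX+\pi^h$, with $v(\alpha)=\nu$. Since $v(\beta/\alpha)=d+(q-1)m\ge1+t$, we have
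\begin{equation}\label{aalpha}
a/\alpha\equiv1 \mod \pi m .
\end{equation}
We write $\bU(x)=\smat1x01$ and $\bL(x)=\smat10x1$.

\subsection{Periods}
We also write $u$ for its Teichm\"uller lift to the ramified Witt vectors $W_{\cO_K}(\mathbb C_p^\flat)$. For a compact interval $I\subset(0,\infty)$, let $\bB_I$ be the Fargues--Fontaine ring of functions on the region $v(u)\in I$, tensored over $K$ with $E$, and let $\bB=\varprojlim\bB_I$. A Laurent series in $u$ over $E$ which converges for $v(u)\in I$ defines a $G_\infty$-invariant element of $\bB_I$. The Frobenius is $E$-linear, sends $u$ to $u^q$, and maps $\bB_{qI}$ isomorphically onto $\bB_I$.

We use the following standard facts \cite{FF18}. Functions on adjacent intervals glue. The eigenvectors of $\varphi$ in $\bB$ lie in $B_{\rm cris}^+\otimes_{K_0}E$, where $K_0\subset K$ is the maximal unramified subfield, and their eigenvalues have valuation $\geq0$. The element $u+\pi$ generates $\mathrm{Fil}^1B^+_{\rm dR}$. There is $t_\pi\in\bB^{\varphi=\pi}$ whose zeros are simple and are the $\varphi$-translates of the point $u=-\pi$.

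For $\vartheta\in E$ put
\[
V(\vartheta)=\{(F,P)\in\bB^2:\ \varphi F=\beta F,\ \ \varphi P=\alpha P,\ \ F\equiv\vartheta P\bmod (u+\pi)^h\}.
\]
If $\vartheta\ne0$, we can scale the Frobenius eigenvectors $e_\alpha,e_\beta$ of $D_{\rm cris}(V_{k,a}^*)$ so that $e_\beta-\vartheta e_\alpha$ spans the Hodge line. The filtration at the other embeddings imposes no condition on elements of $B^+_{\rm cris}$. So there is a $G_K$-equivariant inclusion
\[
V(\vartheta)\subset\mathrm{Hom}_{\varphi,\mathrm{Fil}}(D_{\rm cris}(V_{k,a}^*),B_{\rm cris}\otimes_{\Q_p} E)=V_{k,a}.
\]
If $\vartheta=0$, every element of $V(\vartheta)$ has $F=0$, because $F/t_\pi^h\in\bB^{\varphi=1/\alpha}=0$.

\subsection{Frames}
Let $\rho\in(1/q,1)$ be rational, and let $v_\rho$ be the Gauss valuation on the circle $v(u)=\rho$. A \emph{frame} is a $2\times2$ matrix $Y$ of analytic functions on the annulus $\rho\le v(u)\le q\rho$ with the following properties: it is invertible on both boundary circles, and both of its columns $(F,P)$ satisfy $F\equiv\vartheta P\bmod(u+\pi)^h$ for the same $\vartheta\in E$. Its \emph{Frobenius matrix} is
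\[
M=\varphi(Y)^{-1}\diag(\beta,\alpha)\,Y,
\]
which is defined on the circle $v(u)=\rho$. If $U$ is invertible on the annulus, then $YU$ is a frame with Frobenius matrix $\varphi(U)^{-1}MU$.

For a real number $y$, put
\[
w_y(X)=\min\big(v_\rho(X_{11}),\ v_\rho(X_{22}),\ v_\rho(X_{12})+y,\ v_\rho(X_{21})-y\big).
\]
Then $w_y(XX')\ge w_y(X)+w_y(X')$. We call $1+X$ \emph{$y$-small} if $w_y(X)>0$. Such matrices form a group. If $R$ is $y$-small, then $\diag(1,x)^{-1}R\diag(1,x)$ is $(y-v(x))$-small.

The next proof is a weighted form of Kedlaya's successive approximation \cite[\S6.1]{K05}. A related descent was used to compute reductions by Bergdall--Levin \cite{BL22}.

\begin{prop}\label{criterion}
Suppose that some frame has Frobenius matrix $g\Delta R$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $g\in\SL_2(\cO_E)$, $H\le q-2$, and $R$ is $0$-small;
\item[(b)] $g=g_0$ and $R$ is $(-s)$-small, where $0\le s\le\rho$ and $(H+1-q)\rho<2s<H\rho$.
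\end{enumerate}
Then $V_{k,a}$ has type $\bar g$.
\end{prop}

\begin{proof}
In case (a) put $s=0$. Let $w=w_{-s}$ and $R=1+X$. Write $X=X^++X^-$, where $X^+$ consists of the terms with a positive power of $u$, together with the constant term of $X_{21}$ in case (b). Put $X'=(g\Delta)^{-1}\varphi(X^+)g\Delta$. Then $w(X')\ge w(X^+)+\epsilon$, where $\epsilon=(q-1-H)\rho$ in case (a), and $\epsilon=\min((q-1)\rho,\,H\rho-2s,\,2s+(q-1-H)\rho)$ in case (b). In both cases $\epsilon>0$.

Replacing $Y$ by $Y(1+X^+)^{-1}$ replaces $R$ by $(1+X')(1+X^-(1+X^+)^{-1})$. This does not decrease $w(X)$, and it increases $w(X^+)$ by at least $\min(\epsilon,w(X))$. The product of these changes of frame converges on the disc $v(u)\geq\rho$, so we may assume that $X^+=0$. As $0\le s\le\rho$, all coefficients of $X$ then lie in the maximal ideal of $\cO_E$. Hence $M$ is invertible over $W_{\cO_K}(\mathbb C_p^\flat)\otimes_{\cO_K}\cO_E$ and reduces to $\bar g\Delta$.

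By the theory of \'etale $\varphi$-modules \cite{F90}, the solutions of $\varphi(x)=Mx$ over this ring form a free $\cO_E$-module $\mathcal T$ of rank two, whose bases have invertible determinant. Its reduction is the space of solutions of $\varphi(x)=\bar g\Delta x$.

We check that every $x\in \mathcal T$ converges on the annulus. Take coordinates in an $\cO_K$-basis of $\cO_E$. Let $v^{(i)}$ denote the least valuation of the Teichm\"uller digits of index $\le i$, normalized so that $u$ has valuation $1$. As $M$ converges at $\rho$, there is $C\ge0$ with $v^{(i)}(M)\ge-C-i/\rho$. So
\[
q\,v^{(i)}(x)\ge\min_{j\le i}\big(v^{(j)}(x)-C-(i-j)/\rho\big),
\]
and induction gives $v^{(i)}(x)\ge-C-i/(q\rho)$. Thus $x$ converges for $v(u)<q\rho$. The equation $x=\varphi^{-1}(Mx)$ extends this to $v(u)\le q\rho$.

Now $Yx\in\bB_{[\rho,q\rho]}^2$ satisfies $\varphi(Yx)=\diag(\beta,\alpha)Yx$ on the circle $v(u)=\rho$, so it extends uniquely to an element of $V(\vartheta)$. This gives a $G_\infty$-equivariant injection $\mathcal T\to V(\vartheta)$. The images of a basis have non-zero determinant, so $\vartheta\ne0$. Therefore $\mathcal T$ is a $G_\infty$-stable lattice in $V_{k,a}$.
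\end{proof}

\subsection{The mod $p$ representations}

\begin{lemma}\label{modp}
Suppose that $V_{k,a}$ has type $\bar g$, and that $H\le q-2$ or $\bar g=g_0$.
\begin{enumerate}
\item If $H=0$, then $\bar V_{k,a}\sim\mu_\lambda\omega^n\oplus\mu_{\lambda^{-1}}\omega^n$ with $\lambda+\lambda^{-1}=\operatorname{tr}\bar g$.
\item If $H>0$ and $\lambda=\bar g_{11}\ne0$, then $\bar V_{k,a}\sim\mu_\lambda\omega^{n+H}\oplus\mu_{\lambda^{-1}}\omega^n$.
\item If $H>0$ and $\bar g_{11}=0$, then $\bar V_{k,a}\sim\omega^n\otimes\ind(\omega_2^H)=\ind(\omega_2^{b+1+n(q-1)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The representation $\bar V_{k,a}$ is tame and $G_\infty$ surjects onto the tame quotient of $G_K$, so we may work with $G_\infty$. The rank one equation $\varphi(x)=\lambda u^j(1+O(u))x$ gives the character $\mu_{\lambda^{-1}}\omega^j$. This proves (1), and allows us to remove the factor $u^n$ by twisting.

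In (2), the equation $\lambda y+\bar g_{12}u^H=(\bar g_{21}y+\bar g_{22}u^H)\varphi(y)$ has a solution $y\in u^Hk_E[[u]]$, by iteration. In the basis $(y,1),(1,0)$ the matrix becomes triangular, with diagonal entries $\lambda^{-1}u^H(1+O(u))$ and $\lambda(1+O(u))$.

In (3), after a constant diagonal change of basis the matrix is $g_0\Delta\bU(\bar g_{22}u^H)$. If the last factor is non-trivial, then $H\le q-2$, and it is removed by the iteration of the previous proof, carried out in $k_E[[u]]$. The twisted system then reads $\varphi^2(x_2)=-u^Hx_2$. It gives $\omega_2^H\oplus\omega_2^{qH}$ on inertia and has determinant $\omega^H$. Finally $q+1\nmid H$, as $0<H\le p$.
\end{proof}

\section{Hypergeometric Identities}\label{hyper}

Put $z=-u/\pi$ and $\partial=z\frac{d}{dz}$. Then $u+\pi=\pi(1-z)$, $\varphi(z)=\pi^{q-1}z^q$ and $\partial\varphi=q\varphi\partial$. We write $[z^j]$ for the coefficient of $z^j$, and $(x)_i=x(x-1)\cdots(x-i+1)$. For pairs of polynomials put $\langle(F,P),(F',P')\rangle=PF'-FP'$.

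For $1\le i\le\min(m,N)$ put
\[
H_i=b+1-2i\ge0,\qquad A_i=m+h-i=qm+H_i+i,\qquad D_i=qm+H_i+1.
\]
Since $b<p$, the integers $D_i,D_i+1,\dots,A_i$ are prime to $p$. Let $F_i$ and $P_i$ be the monic polynomials proportional to
\[
\int_0^z(z-x)^{i-1}x^{m-i}(x-1)^{h-i}\,dx\qquad\text{and}\qquad\int_0^1(z-x)^{i-1}x^{m-i}(x-1)^{h-i}\,dx .
\]
The $P_i$ are Jacobi polynomials, the classical Pad\'e denominators of the incomplete beta function.

\begin{lemma}\label{FP}
We have $z^m\mid F_i$, $P_i\in\Z_p[z]$, and $F_i\equiv\vartheta P_i\bmod(z-1)^h$ for a constant $\vartheta$. Both polynomials are killed by $\partial(\partial-m)-z(\partial-i+1)(\partial-A_i)$. Moreover
\[
P_i\partial F_i-F_i\partial P_i=D_iz^m(z-1)^{h-1},
\]
\[
f_i:=[z^m]F_i=(-1)^{h-i}\frac{(A_i)_i}{(m)_i},\qquad p_i:=P_i(0)=(-1)^{i-1}\frac{(m-1)_{i-1}}{(A_i)_{i-1}}.
\]
\end{lemma}

\begin{proof}
The difference of the two integrals is divisible by $(z-1)^h$. Integrating term by term gives
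\begin{equation}\label{explicit}
F_i=\sum_{l=0}^{h-i}(-1)^l\binom{h-i}{l}\frac{(A_i)_i}{(A_i-l)_i}z^{A_i-l},\qquad
P_i=\sum_{l=0}^{i-1}(-1)^l\binom{i-1}{l}\prod_{j=1}^l\frac{m-i+j}{D_i+j}\;z^{i-1-l}.
\end{equation}
The coefficients $y_j$ of either polynomial satisfy $j(j-m)y_j=(j-i)(j-1-A_i)y_{j-1}$, which is the differential equation. The Wronskian is divisible by $z^m(z-1)^{h-1}$ and has leading term $D_iz^{m+h-1}$. The rest is read off from \eqref{explicit}.
\end{proof}

\begin{lemma}\label{gamma}
Let $\gamma_i=[z^{qm}](F_i/P_i)$, in the expansion on $|z|>1$. Then $q\gamma_ip_i/f_i\equiv C_i\bmod qm$.
\end{lemma}

\begin{proof}
Write $F_i/P_i=\sum_{j\le H_i+1}a_jz^{qm+j}$. The Wronskian shows that $\partial(F_i/P_i)$ has integral coefficients. So $a_j\in\Z_p$ for $1\le j\le H_i+1$. Multiplying by $P_i$, we get
\[
\gamma_i\equiv[z^{qm+i-1}]F_i=(-1)^{H_i+1}\binom{h-i}{H_i+1}\frac{(A_i)_i}{(qm+i-1)_i}\mod\Z_p .
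\]
Since $p_i/f_i$ is a unit times $mp_i^2$, and $H_i\equiv h\bmod2$, it follows that
\[
\frac{q\gamma_ip_i}{f_i}\equiv\binom{h-i}{H_i+1}\frac{(m-1)_{i-1}^2}{(H_i+i)_{i-1}\,(i-1)!}\mod qm .
\]
Now $(m-1)_{i-1}\equiv\pm(r-b+i-1)_{i-1}\bmod qm$, and this substitution turns the right side into $C_i$.
\end{proof}

\begin{lemma}\label{lambda}
Let $\gamma'\in E$ satisfy $v(q(\gamma'-\gamma_i)p_i^2)\ge1$, and put
\[
\lambda_i'=(-1)^{h-i}\pi^{-i}\big(\alpha f_i-\pi^{b+1}\gamma'p_i/\alpha\big).
\]
Then $\lambda_i'$ is integral if and only if $\lambda_i$ is, and in that case they have the same reduction.
\end{lemma}

\begin{proof}
By \eqref{aalpha} and Lemmas~\ref{FP} and~\ref{gamma}, $\lambda_i'$ is a principal unit times
\[
\binom{b+1-i}{i}\binom mi^{-1}\frac{a^2-C'\pi^{b+1}/q}{\pi^ia},\qquad\text{where } C'\equiv C_i\bmod\pi m .
\]
Replacing $C'$ by $C_N$ gives $\lambda_i$. Note that $v(\pi^{b+1}/q)=2\nu$.

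If $v(p_i)>0$, then $p$ divides $C_i$ and $C_N$, so $\lambda_i'/\lambda_i$ is a principal unit. Otherwise $v(\binom mi)=t$, and the replacement changes the expression by an element of valuation $\nu-i-t+v(C'-C_N)$. For $i=N$ this is at least $\nu-N+1>0$. For $i<N$ it is at least $\nu-i>0$, because $C_i\equiv1\equiv C_N\bmod m\Z_p$.
\end{proof}

We now fix $n$ as in Theorem~\ref{main}. Suppose first that $n\ge1$. Write $A=A_n$, $D=D_n$ and $\tilde S=(\tilde F,\tilde P)=(F_n,P_n)$. For $\zeta\in\Z_p$ define
\[
S_\zeta=\zeta\tilde S+D^{-1}\big(Az-(z-1)\partial\big)\tilde S .
\]
This pair satisfies the same congruence modulo $(z-1)^h$ as $\tilde S$. Its first entry is $(\zeta+m/D)f_nz^m+O(z^{m+1})$. Its second entry is monic of degree $n$, lies in $\Z_p[z]$, and has constant term $\zeta p_n$.

\begin{lemma}\label{wronskian}
We have $\langle S_\zeta,\tilde S\rangle=z^m(z-1)^h$ and $\langle S_\zeta,\partial S_\zeta\rangle=z^m(z-1)^{h-1}W_\zeta$, where
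\[
W_\zeta=\Big((D-1)\zeta+\frac{A(m-n)}D\Big)z+\zeta(D\zeta+m).
\]
\end{lemma}

\begin{proof}
The first identity follows from the Wronskian in Lemma~\ref{FP}. The differential equation and the definition of $S_\zeta$ give
\[
\partial S_\zeta=nS_\zeta-n\zeta\tilde S+\Big(\zeta+\frac{m-n}D\Big)\partial\tilde S,\qquad (z-1)\partial\tilde S=(Az+D\zeta)\tilde S-DS_\zeta .
\]
Hence $W_\zeta=-n\zeta(z-1)+(\zeta+\frac{m-n}D)(Az+D\zeta)$. Now use $A-n=D-1$.
\end{proof}

We use two of these pairs, one on each boundary circle.
\begin{itemize}
\item Let $S=(F,P)=S_\zeta$ and $W=W_\zeta$, where $\zeta=-\frac{A(m-n)}{D(D-1)}$ if $H\ge1$, and $\zeta=0$ if $H=0$. For $H\ge1$, $W$ is the constant $\zeta n(h-n)/(D-1)$.
\item Let $S^*=(F^*,P^*)=S_{\zeta^*}$ and $W^*=W_{\zeta^*}$, where $\zeta^*=-m/D$ if $t=0$, and $\zeta^*=1$ if $t>0$. Thus $\zeta^*$ is a unit. For $t=0$ we have $[z^m]F^*=0$ and $W^*=-n(h-n)z/D$.
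\end{itemize}
If $n=0$, we put instead $\tilde S=(z^m(z-1)^h,0)$, $S=S^*=(F_1/D_1,1)$, $W=W^*=1$ and $\zeta=\zeta^*=0$. The two pairings in Lemma~\ref{wronskian} are then still $z^m(z-1)^h$ and $z^m(z-1)^{h-1}W$.

If $n<\min(m,N)$, then $H\geq2$ and
\begin{equation}\label{next}
S=(\kappa F_{n+1},P_{n+1}),\qquad\text{with }\kappa=W/D_{n+1}\neq0 .
\end{equation}
Indeed, $\partial(F/P)=Wz^m(z-1)^{h-1}/P^2$ shows that $F$ has leading term $\kappa z^{A_{n+1}}$. Its $(n+1)$-st derivative is divisible by $z^{m-n-1}(z-1)^{h-n-1}$, so it is a constant multiple of this polynomial. Hence $F=\kappa F_{n+1}$, and the congruence modulo $(z-1)^h$ determines $P$.

Finally, put $p^*=P^*(0)$ and
\[
\mu=\nu-n=\tfrac{H-d}2,\qquad t'=v(p^*),\qquad
t''=\begin{cases}v(h-n),&\text{if }1\le n<N,\\0,&\text{otherwise.}\end{cases}
\]
For $n\ge1$ we have $t'=v(p_n)=v((m-1)_{n-1})$. The valuation of a polynomial means the least valuation of its coefficients.

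\begin{lemma}\label{ts}
If $t>0$, then $t'=t''=0$. If $t'>0$, then $\mu-t'=\tau-t_n\ge0$. In all cases $2t'\le q-3$ and $v(W),v(W^*)\ge t''$.
\end{lemma}

\begin{proof}
The first claim holds because $h-n\equiv b+1-n-m\bmod p$. If $t'>0$, then $p\mid C_N$, so $\tau=\nu-1$, while $t_n=n-1+t'$. In that case $2t'\le2\nu-2\le q-3$. The last claim follows from the formulas for $W$ and $W^*$.
\end{proof}

\section{A Correction Lemma}\label{corr}

From now on $\rho$ is close to $\frac12$, so that any inequality which is strict at $\rho=\frac12$ may be assumed to hold at $\rho$. We have $v_\rho(z)=\rho-1$ and $v_\rho(\varphi z)=q\rho-1>t'$. So $P$ has no zero on the circle $v(u)=\rho$, and $P^*$ has no zero on the disc $v(u)\ge q\rho$.

The expansions of $F/P$ and $\varphi(F^*/P^*)$ have denominators $m+j$, which can be divisible by arbitrarily high powers of $p$. The next lemma removes all of them with $j\neq0$. This is what makes our estimates uniform in the weight. Put $\ell=t''+q-1-2t'$, so that $\ell\ge t''+2$.

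\begin{lemma}\label{correction}
There is an analytic function $J$ on the annulus, independent of $\rho$ and constant modulo $(z-1)^h$, such that the function
\[
\Xi=J+F/P-(\alpha/\beta)\,\varphi(J+F^*/P^*)
\]
on the circle $v(u)=\rho$ has the form
\[
z^{-qm}\,\Xi=\gamma-\frac{\alpha^2}{\pi^{b+1}}\frac{[z^m]F^*}{p^*}+G,\qquad\gamma=[z^{qm}](F/P)+\delta,
\]
where:
\begin{enumerate}
\item $v(q\delta)\ge t''+1$ and $v(qm\gamma)\ge t''$;
\item $v_\rho(z^{-H}G)\ge\min\big(v(W)+1-\rho,\ \ell-(2n-1)(1-\rho)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We look for $J$ with $\partial J=z^m(z-1)^r\eta$. Put $T_\infty=z^b(1-1/z)^r$ and $T_0=(z-1)^r$, so that $z^{qm}T_\infty=z^mT_0$. Let $\chi=q\alpha^2/\pi^{b+1}$, which is a unit. Then
\begin{equation}\label{dXi}
z^{-qm}\partial\Xi=T_\infty\eta+R_\infty-\chi\,\varphi(T_0\eta+R_0),\qquad R_\infty=\frac{T_\infty W}{P^2},\quad R_0=\frac{T_0W^*}{P^{*2}} .
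\end{equation}
The coefficients of $R_\infty$ have valuation at least $v(W)\geq t''$, and its non-zero exponents are at most $H-1$. Also $v([z^j]R_0)\ge t''-(j+1)t'$, since $z\mid W^*$ if $t'>0$.

\emph{Construction of $\eta$.} For $j>0$, let $\eta_j$ be the part with exponents $\geq1$ of the expansion of $z^{qj}/T_\infty$ at infinity. For $j<0$, let $\eta_j$ be the part with exponents $\le0$ of the expansion of $z^j/T_0$ at zero. These are Laurent polynomials over $\Z$. Take $\eta=\sum_{j\ne0}x_j\eta_j$. The part of $T_\infty\eta$ with exponents $>b$ is $\sum_{j>0}x_jz^{qj}$, and the part of $T_0\eta$ with exponents $\le0$ is $\sum_{j<0}x_jz^j$.

We require that \eqref{dXi} have no terms whose exponent exceeds $b$ or is a negative multiple of $q$. This amounts to
\begin{equation}\label{system}
x_j=\chi\,\pi^{(q-1)j}[z^j](T_0\eta+R_0)\quad(j>0),\qquad
x_j=\chi^{-1}\pi^{(q-1)|j|}[z^{qj}](T_\infty\eta+R_\infty)\quad(j<0).
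\end{equation}
The right sides define a contraction, for the sup norm, of the complete set of sequences with
\[
v(x_j)\ge t''-t'+(q-1-t')|j| .
\]
So \eqref{system} has a solution in this set, and then $v(x_j)\ge\ell$ for all $j$. The exponents of $\eta_j$ lie in $[1,qj-b]$ for $j>0$ and in $[j,0]$ for $j<0$. As $t'<\frac q2-1$, the series $\eta$ converges on the annulus for every $\rho$ near $\frac12$.

\emph{Construction of $J$.} The constant term of $z^mT_0\eta=z^{qm}T_\infty\eta$ is $x_{-m}$. The series $z^{qm}R_\infty=\partial(F/P)$ has no constant term. So \eqref{system} gives $x_{-m}=\chi^{-1}\pi^{(q-1)m}x_{-m}$, whence $x_{-m}=0$. Thus $J$ exists. It converges on the annulus because $\eta$ converges on a larger one. Since $\alpha\ne\beta$, we can choose its constant term so that $[z^0]\Xi=0$.

We have $m[z^m]J=[z^0](T_0\eta)=0$. Therefore $\Xi$ has the stated form, with
\[
\delta=[z^{qm}]J=\frac{[z^0](T_\infty\eta)}{qm},\qquad G=\sum_{j\le b,\ q\nmid j}\frac{[z^j](R_\infty+T_\infty\eta)}{qm+j}\,z^j .
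\]

\emph{Proof of (2).} For $-p<j\le b$ the denominator is a unit, and $v_\rho(z^{j-H})=(H-j)(1-\rho)$. This is at least $-(2n-1)(1-\rho)$, and at least $1-\rho$ if $j\le H-1$. For $j\le-p$ the denominator has valuation at most $d-1$, while $H-j\ge(d-1)+p\geq2d$. So $v_\rho(z^{j-H}/(qm+j))>1-\rho$. The coefficients of $T_\infty\eta$ have valuation at least $\ell$, and (2) follows.

\emph{Proof of (1).} As $qm\gamma=[z^0]R_\infty+qm\delta$, it suffices to bound $\delta$. If $t=0$, then $v(q\delta)\ge\ell$. Suppose that $t>0$, so that $t'=t''=0$. We have
\[
[z^0]\big((T_\infty-T_0)z^l\big)=(-1)^{b+l}\left(\binom r{b+l}-\binom r{-l}\right),
\]
and the right side vanishes if $r$ is replaced by $b$. By Vandermonde's identity, $v(\binom ri-\binom bi)\ge t-v(p)\log_pi$ for $i\ge1$. For the exponents $l$ occurring in $\eta_j$, both $b+l$ and $-l$ are at most $q|j|$. Since $[z^0](T_0\eta_j)=0$, we get
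\[
v\big([z^0](T_\infty\eta_j)\big)\ge t-d-v(p)\log_p|j|\ge t-d|j| .
\]
Now $v(x_j)\ge(q-1)|j|\ge(d+1)|j|$. Hence $v(qm\delta)\ge t+1$.
\end{proof}

\section{The Frobenius Matrix}\label{frob}

Consider the frame $Y=\bU(J)\smat F{\tilde F}P{\tilde P}$, whose determinant is $-z^m(z-1)^h$. Put $\alpha_n=\alpha/(-\pi)^n$, which has valuation $\mu$. For a pair of polynomials $(F',P')$ put
\[
\Lambda(F',P')=(-1)^{h-n}\pi^{-n}\big(\alpha\,[z^m]F'-\pi^{b+1}\gamma P'(0)/\alpha\big).
\]
Define
\[
g=\begin{pmatrix}\Lambda(\tilde S)&-\tilde P(0)/\alpha_n\\-\Lambda(S)&P(0)/\alpha_n\end{pmatrix},\quad
g^*=\begin{pmatrix}\Lambda(\tilde S)&-\tilde P(0)/\alpha_n\\-\Lambda(S^*)&p^*/\alpha_n\end{pmatrix},\quad
Q=\begin{pmatrix}1/P^*&-\tilde P(z-1)^{-h}\\0&P^*(z-1)^{-h}\end{pmatrix}.
\]

\begin{prop}\label{matrix}
We have $\det g=\det g^*=1$. The Frobenius matrix of $Y$ is $M=g\Delta R$, where
\[
R=(1+X)\,\bL(z^{-H}G)\,\diag\big(P/z^n,\ z^n(1-1/z)^h/P\big)\,\bU(\tilde P/P),
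\]
$X=(g^*\Delta)^{-1}Zg^*\Delta$ and $Z=\varphi(Q)Q(0)^{-1}-1$. The matrix $Z$ is upper triangular, and $v_\rho(Z)\ge q\rho-1-t'$.
\end{prop}

\begin{proof}
By Lemma~\ref{wronskian},
\[
Y=\bU(J+F/P)\begin{pmatrix}0&1\\1&0\end{pmatrix}\begin{pmatrix}P&\tilde P\\0&z^m(z-1)^h/P\end{pmatrix}.
\]
Since $S=S^*+(\zeta-\zeta^*)\tilde S$, the same formula holds with $F^*,P^*$ in place of $F,P$ and an extra factor $\bL(\zeta-\zeta^*)$ on the right. Using the first formula for $Y$ and the second for $\varphi(Y)$, we find
\[
M=\bL(\zeta^*-\zeta)\,\varphi(Q)\,\diag(\alpha,\pi^{b+1}/\alpha)\,\bL(z^{-qm}\Xi)\,\diag\big(P,\ z^{b+1}(1-1/z)^h/P\big)\,\bU(\tilde P/P).
\]
The coefficient of $z^m$ in $\langle S^*,\tilde S\rangle$ gives $p^*[z^m]\tilde F-\tilde P(0)[z^m]F^*=(-1)^h$. Multiplying out with the help of this identity, we get
\[
Q(0)\diag(\alpha,\pi^{b+1}/\alpha)\,\bL(z^{-qm}\Xi-G)\diag(z^n,z^{n+H})=g^*\Delta .
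\]
Also $g=\bL(\zeta^*-\zeta)g^*$. This proves the formula for $M$ and the claim on determinants.

The entries $Z_{11}$, $Z_{22}$, $Z_{12}$ are the images under $\varphi$ of
\[
\frac{p^*}{P^*}-1,\qquad\frac{P^*}{p^*}(1-z)^{-h}-1,\qquad\frac{\tilde P(0)}{p^*}\Big(\frac{p^*}{P^*}-1\Big)-\frac{\tilde P(1-z)^{-h}-\tilde P(0)}{p^*}.
\]
The bound follows, since $P^*$, $\tilde P$ and $\tilde P(0)/p^*$ are integral.
\end{proof}

Put $\theta=v(g_{11})$, $\sigma=v(g_{21})$, $\theta^*=v(g^*_{21})$ and $\theta_0=\min(\theta,\theta^*)$.

\begin{lemma}\label{entries}
Let $n\ge1$.
\begin{enumerate}
\item The entry $g_{11}$ is integral and reduces to $\bar\lambda_n$.
\item The entries $g_{12}$, $g_{22}$, $g_{22}^*$ have valuation at least $t'-\mu$.
\item We have $g_{21}=\alpha_n/p_n-\zeta g_{11}$ and $g_{21}^*=\alpha_n/p_n-\zeta^*g_{11}$, where $v(\alpha_n/p_n)=\mu-t'$.
\item If $t=0$, then $\theta^*\ge\mu+t'+t''$.
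\end{enumerate}
\end{lemma}

\begin{proof}
The function $\tilde F/\tilde P-F/P=z^m(z-1)^h/(P\tilde P)$ has integral coefficients on $|z|>1$. So $v(q(\gamma-\gamma_n))\ge1$, and (1) is Lemma~\ref{lambda}. Part (2) is clear, and (3) restates $\det g=\det g^*=1$. In (4) we have $[z^m]F^*=0$, and $v(\gamma)\ge t''-d$ by Lemma~\ref{correction}.
\end{proof}

\begin{lemma}\label{small}
Fix a real number $y$, and let $\rho$ be close enough to $\frac12$. If $n\ge1$, then $R$ is $y$-small provided that $y\ge-\frac12$ and
\begin{align}
\rho-1<y&<v(W)+1-\rho,\label{c1}\\
y&<\ell-n+\half,\label{c2}\\
y&<\theta^*+\theta_0-t'+(q-H)\rho-1.\label{c3}
\end{align}
If $n=0$, then $R$ is $y$-small provided that $y<1-\rho$ and $y<\sigma+\nu+(q-H)\rho-1$.
\end{lemma}

\begin{proof}
The diagonal factor of $R$ is always $y$-small. Let $n\ge1$. We have $v_\rho(\tilde P/P)=1-\rho$. So \eqref{c1}, \eqref{c2} and Lemma~\ref{correction} show that the two unipotent factors are $y$-small. As $Z$ is upper triangular,
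\[
X_{21}=u^{-H}\big(g_{11}g_{21}^*(Z_{22}-Z_{11})-(g_{21}^*)^2Z_{12}\big),
\]
and \eqref{c3} gives $v_\rho(X_{21})>y$. By Lemma~\ref{entries}(2),
\[
v_\rho(X_{ii})\ge\theta_0-\mu+q\rho-1,\qquad v_\rho(X_{12})\ge-2\mu+(q+H)\rho-1 .
\]
Here $2\mu=H-d\le q-3$, and $\theta_0\ge\min(0,\mu)$ by Lemmas~\ref{ts} and~\ref{entries}. So at $\rho=\frac12$ the two bounds are at least $\frac12$ and $1$, which suffices.

If $n=0$, then $\tilde P=0$ and $Z=\diag(0,Z_{22})$. The only non-zero entries of $X$ are $X_{21}=\alpha g_{21}u^{-H}Z_{22}$ and $X_{22}=Z_{22}$. The claim follows as before.
\end{proof}

\section{Behaviour at the Thresholds and Beyond the Last One}\label{at}

In this section we prove Proposition~\ref{key}(1). So $n\ge1$ and $H\le q-2$, and either $\tau=t_n$ or $n=N$. We have $\mu\geq0$, except when $\nu\notin\Z$ and $n=N$, in which case $\mu=-\frac12$. Note that $H=0$ forces $\mu=-\frac12$.

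\begin{prop}
Suppose that $\mu\ge0$. Then $V_{k,a}$ has a type whose upper left entry is $\bar\lambda_n$.
\end{prop}

\begin{proof}
Take $y=0$ and $\rho$ slightly larger than $\frac12$. By Lemma~\ref{ts} we have $t'\le\mu$, and $t=0$ if $t'>0$. So Lemma~\ref{entries} gives $\sigma\ge0$, $\theta_0\ge0$ and $\theta^*\ge t'$. Thus \eqref{c3} holds, as $(q-H)\rho>1$. Condition \eqref{c1} is clear, and \eqref{c2} holds because $2t'+n\le2\nu-n\le q-2$. Hence $R$ is $0$-small.

If $n=N$, then $\mu=t'=0$, so $g\in\SL_2(\cO_E)$ and Proposition~\ref{criterion}(a) applies. If $\tau=t_n$, then $g_{11}$ is a unit, and
\[
M=\begin{pmatrix}g_{11}&0\\g_{21}&g_{11}^{-1}\end{pmatrix}\Delta\ \bU(u^Hg_{12}/g_{11})\,R .
\]
The first matrix is integral, and the unipotent factor is $0$-small since $H\rho>\mu$. So Proposition~\ref{criterion}(a) applies again.
\end{proof}

\begin{prop}
Suppose that $\mu=-\frac12$. Then $V_{k,a}$ has a type whose diagonal entries are $\bar\lambda_n$ and $0$, in this order.
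\end{prop}

\begin{proof}
Here $H=d-1$ and $t'=t''=0$. By Lemma~\ref{entries}, we have $\sigma=\theta^*=\theta_0=-\frac12$ and $v(g_{12}),v(g_{22})\ge\frac12$. Take $y=-\frac12$ and $\rho$ slightly smaller than $\frac12$. Conditions \eqref{c1} and \eqref{c2} are clear, and \eqref{c3} reads $(q-d+1)\rho>\frac32$. This holds because $q\ge d+3$, which is assumed if $\nu=\frac12$ and follows from $2\nu+d\le p$ otherwise. So $R$ is $(-\frac12)$-small.

Replace $Y$ by $Y\diag(1,\alpha_n)$. Then $R$ becomes $0$-small, while $g$ becomes integral and keeps its diagonal. Now apply Proposition~\ref{criterion}(a).
\end{proof}

\section{Behaviour Between the Thresholds}\label{between}

It remains to prove Proposition~\ref{key}(2). So $n<N$, whence $H\ge2$, and either $n=0$ or $\tau>t_n$. The maximality of $n$ is used in the following lemma.

\begin{lemma}\label{sigma}
The number $\sigma$ is finite, and $\sigma<1+v(W)$.
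\end{lemma}

\begin{proof}
If $n=m$, then $W=\zeta=0$ and $\sigma=\mu-t'$. Let $n<m$. By \eqref{next}, we have $g_{21}=\pi\kappa\lambda_{n+1}'$, where $\lambda'_{n+1}$ is formed with $\gamma'=\gamma_{n+1}+\delta/\kappa$. The valuation $v(\kappa)=v(W)$ is $0$ if $n=0$, and is $t''+v(m-n)\le t''+v(p_{n+1})$ if $n\geq1$. So Lemma~\ref{correction}(1) shows that Lemma~\ref{lambda} applies. As $\tau<t_{n+1}$, it gives $v(\lambda_{n+1}')<0$.
\end{proof}

\begin{lemma}\label{choice}
There is $s$ with $0\le s<\min(\theta,\frac12)$ such that, for $\rho$ slightly larger than $\frac12$, the matrix $R$ is $(\sigma-s)$-small and $(H+1-q)\rho<2s$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{small} with $y=\sigma-s$.

Let $n=0$. Then $g_{11}=\alpha$, $\sigma<1$ and $H=2\nu+d\le q$. Choose $s$ with $\max(\sigma-\frac12,\frac14)<s<\frac12$. Then $y<\frac12$, $\rho<2s$, and $s+\nu+\frac{q-H}2-1=s+\frac{q-d-2}2>0$, as required.

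Let $n\ge1$. Now $H\le q-2$, so $(H+1-q)\rho<0$ and $(q-H)\rho>1$. We have $\theta>0$, as $\tau>t_n$. We also have $\mu-t'\ge\frac12$: this half-integer is $\nu-n>0$ if $t'=0$, and $\tau-t_n>0$ if $t'>0$. Moreover $\nu+t'\le2\nu\leq q-1$, which gives $\mu-t'+t''\le\ell-n$. So \eqref{c2} and \eqref{c3} will follow from
\begin{equation}\label{goal}
\sigma<\mu-t'+t''+\half,\qquad\sigma\le\theta^*+\theta_0-t' .
\end{equation}

Suppose that $\theta<\frac12$. By Lemma~\ref{entries}(3) we have $\theta^*=\theta$, so $t>0$ by Lemma~\ref{entries}(4). Then $t'=0$ and $\zeta$ is a unit, so $\sigma=\theta$. This gives \eqref{goal}, and \eqref{c1} holds with $s=0$.

Suppose that $\theta\ge\frac12$. Then $\sigma$ and $\theta^*$ are at least $\frac12$. By Lemma~\ref{sigma} we can choose $0\le s<\frac12$ with $s>\sigma-v(W)-\frac12$, and then \eqref{c1} holds. If $m\not\equiv n\bmod p$, then $v(W)=t''$ and $\sigma<1+t''$. If $m\equiv n\bmod p$, then $t=0$ and $v(\zeta)>0$, so parts (3) and (4) of Lemma~\ref{entries} give $\theta\ge\mu-t'$ and $\sigma=\mu-t'$. In both cases the first inequality of \eqref{goal} holds. If $t=0$, the second follows from it and Lemma~\ref{entries}(4). If $t>0$, then $t'=t''=0$ and $\sigma<1\le\theta^*+\theta_0$.
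\end{proof}

\begin{prop}
The representation $V_{k,a}$ has type $g_0$.
\end{prop}

\begin{proof}
Take $s$ and $\rho$ as in Lemma~\ref{choice}, and replace $Y$ by $Y\diag(1,g_{21})$. Then $R$ becomes a $(-s)$-small matrix $R'$, and $g$ becomes
\[
\begin{pmatrix}g_{11}&g_{12}g_{21}\\1&g_{22}\end{pmatrix}=\bU(g_{11})\,g_0\,\bU(g_{22}).
\]
After multiplying the frame on the right by $\bU(g_{11})$, the Frobenius matrix is
\[
g_0\Delta\cdot\bU(g_{22}u^H)\,R'\,\bU(g_{11}).
\]
Both unipotent factors are $(-s)$-small, since $\theta>s$ and $v_\rho(g_{22}u^H)\ge H\rho-\mu>\frac d2>s$. Finally $2s<1<H\rho$, so Proposition~\ref{criterion}(b) applies.
\end{proof}

This completes the proof of Proposition~\ref{key}, and with it that of Theorem~\ref{main}.

\end{document}
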